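\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics for a river delta model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

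\begin{document}

\begin{abstract}
We study the oriented first passage percolation model of a river delta in dimension $d+1$. The planar model is exactly solvable, and a planar delta of length $n$ has width of order $n^{2/3}$. We prove that for $d\geq3$ the cross section of the delta is asymptotically a ball whose radius is an explicit constant times $n^{3/4}$, and that for $d=2$ there is an extra factor $(\log n)^{-1/4}$. We also find the first correction to the radius, with its constant. The proof uses no integrability and covers general weights, with an exponent determined by their law near zero. For exponential weights in every dimension, the plane included, we show that the passage times inside the delta converge to independent shifted exponential variables. This gives the density profile of the delta and answers a question of Barraquand and Rychnovsky.
\end{abstract}
\maketitle

\section{Model and results}

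\subsection{Introduction}

Few first passage percolation (FPP) models can be analyzed precisely, and nearly all of them are planar. One is Bernoulli-exponential FPP, also called the river delta model. Water enters the lattice at the origin. Each vertex has one randomly chosen outgoing edge through which water passes at once. Its other outgoing edges must first be eroded, which takes an exponential time. At time $0$ the wet set is one random walk path. At time $t>0$ it is a branching and coalescing network, the delta.

Barraquand and Rychnovsky \cite{BR} used an exact formula to show that, at a fixed time, a planar delta of length $n$ has width of order $n^{2/3}$, with Tracy-Widom fluctuations. They also asked what the delta looks like inside: how long it takes to cover a given region, and whether its density along a cross section is related to random matrices.

The model makes sense in any dimension $d+1$, but no exact formula is known for $d\geq2$. We determine the size and shape of the delta for every $d\geq2$, up to and including the first correction term. The width exponent changes from $2/3$ to $3/4$, and $d=2$ is the critical dimension. It follows that the time constant is quartic, and not analytic, at the direction of the flow. We then describe the inside of the delta for every $d\geq1$.

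\subsection{Definition of the model}

We use coordinates in which the river has no drift and unit variance.

\begin{definition}\label{def:model}
Let $p$ be a probability distribution with finite support $\cS\subset\R^d$, mean zero and identity covariance. Assume that $\cS-\cS$ generates a lattice $\L$, and let $\vol$ be its covolume. For $n\in\Z$, \emph{level} $n$ is a separate copy of the set $\L_n=ne+\L$, which does not depend on $e\in\cS$. For each $e\in\cS$, an oriented edge joins $x\in\L_n$ to $x+e\in\L_{n+1}$.

Each vertex independently chooses a step with law $p$. The corresponding edge is \emph{free} and has weight $0$. The other edges have independent nonnegative weights, with distribution function $F_e$ if the step is $e$. We assume that for some $A,\alpha,\kappa>0$,
\begin{equation}\label{eq:weights}
F_e(w)=Ap_e\,w^{\alpha}\bigl(1+O(w^{\kappa})\bigr)\qquad\text{as }w\downarrow0 .
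\end{equation}
We speak of \emph{exponential weights} when $F_e(w)=1-e^{-Ap_ew}$, so that $\alpha=1$.
\end{definition}

The passage time $T(x,y)$ is the least total weight of an oriented path from $x$ to $y$, and is infinite if there is no such path. The cross section of the delta at time $t$ and level $n$ is
\[
\cD_t(n)=\{x\in\L_n: T(0,x)\leq t\}.
\]

The main example is Bernoulli-exponential FPP on $\Z^{d+1}$ with parameters $a_0,\dots,a_d>0$. Put $A=\sum a_i$ and $p_i=a_i/A$. A vertex $(x_0,\dots,x_d)$ has level $n=\sum x_i$ and position $\bigl((x_i-np_i)/\sqrt{p_i}\bigr)_{0\leq i\leq d}$, which lies in a $d$-dimensional Euclidean space. Here $\vol=(p_0\cdots p_d)^{-1/2}$. For $d=1$ this is the model of \cite{BR}, and it is the only one we consider when $d=1$.

The \emph{free path} from a vertex is obtained by following free edges. Free paths are random walks with step law $p$, which move independently until they meet and then coalesce. Let $S,S'$ be independent such walks started at $0$, and set
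\[
G_n=\sum_{j=0}^n\P(S_j=S'_j).
\]
By the local limit theorem, $G_n\asymp\sqrt n$ for $d=1$, $G_n=\frac{\vol}{4\pi}\log n+O(1)$ for $d=2$, and $G_n$ has a finite limit $G$ for $d\geq3$.

\subsection{History of the model and related results}

The planar model was introduced by Barraquand and Corwin \cite{BC} as the zero temperature limit of the beta random walk in random environment. Its stationary measures were found by Thiery \cite{Thiery}. The fixed time regime was treated in \cite{BR}, and the diffusive window around the axis by Vet\H{o} \cite{Veto}. These works all rely on structure that is specific to the plane.

Ram\'irez, Saglietti and Shao \cite{RSS} defined Bernoulli-exponential FPP on general directed graphs, as the zero temperature limit of the random walk in Dirichlet environment, and proved an invariance under time reversal. Barraquand, Hartmann and Le Doussal \cite{BHL} recently studied the Dirichlet walk on $\Z^{d+1}$, largely by simulation. They use its product stationary measure to describe the transition probabilities within distance $O(\sqrt n)$ of the axis. We know of no earlier result on the width of the delta for $d\geq2$.

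The closest rigorous results concern fronts in particle systems. Durrett, Foo and Leder \cite{DFL} found the leading order of the speed of the biased voter model under weak selection, where the cases $d=1$, $d=2$ and $d\geq3$ also differ. Our correction term is of the kind predicted by Brunet and Derrida \cite{BD}: a front carried by $N$ particles is slowed by an amount of order $(\log N)^{-2}$. On the line this was proved by B\'erard and Gou\'er\'e \cite{BG} for branching walks with selection, and by Mueller, Mytnik and Quastel \cite{MMQ} for the noisy Fisher-KPP equation. In those models $N$ is a parameter. Here neither $N$ nor a branching rate is given in advance. Both are selected by the optimal path, and both depend on the dimension.

\subsection{Main results}

We begin with a non-rigorous computation for exponential weights. A river has edges of weight below $w$ next to it at rate about $Aw$. A fraction $1/G_L$ of the resulting tributaries stay away from it for $L$ steps. So a useful tributary appears every $L$ steps when $AwL\approx G_L$, and choosing between it and the river gains a distance $\sqrt L$. A time budget $t$ spread over $n$ levels gives $t\approx wn/L\approx nG_L/(AL^2)$. The width is then about $n/\sqrt L$, that is,
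\[
n^{2/3}\quad(d=1),\qquad n^{3/4}(\log n)^{-1/4}\quad(d=2),\qquad n^{3/4}\quad(d\geq3).
\]
A region of diameter $\sqrt L$ holds about $N=L^{d/2-1}G_L$ competing rivers. This number is bounded for $d=1$ and diverges for $d\geq2$. For $d\geq 2$ we therefore expect the constant of a branching random walk, corrected by a term of order $(\log N)^{-2}$.

For $d\geq2$ and large $L$, define
\begin{equation}\label{eq:gl}
g=g(L)=\begin{cases}\frac{\vol}{4\pi}\log L,&d=2,\\ G,&d\geq3,\end{cases}
\qquad
\ell=\ell(L)=\begin{cases}\log\log L,&d=2,\\ \frac{d-2}{2}\log L,&d\geq3.\end{cases}
\end{equation}
Given $n$ and $t$ with $n/t$ large, let $L$ be the large solution of
\begin{equation}\label{eq:L}
L\left(\frac{A\,\Gamma(1+\alpha)\,L}{g(L)}\right)^{1/\alpha}=\frac{\alpha n}{t}.
\end{equation}

\begin{theorem}\label{thm:width}
Let $d\geq2$ and assume \eqref{eq:weights}. There are constants $C,K$ such that the following holds whenever $n/t\geq K$ and $n\geq L\ell^K$. With probability at least $1-1/\ell$, the convex hull of $\cD_t(n)$ contains the centered ball of radius $R_-$ and is contained in the centered ball of radius $R_+$, where
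\[
R_\pm=n\sqrt{\frac{2(1+\alpha)}{L}}\left(1-\frac{(2+\alpha)\pi^2}{4\ell^2}\pm C\,\frac{\log\ell}{\ell^3}\right).
\]
\end{theorem}

The hypotheses hold for every fixed $t>0$ and all large $n$. The radius is then of order $n^{(2+\alpha)/(2+2\alpha)}$, multiplied by $(\log n)^{-1/(2+2\alpha)}$ when $d=2$. For exponential weights and $d\geq3$ it is
\[
R_\pm=2\left(\frac{At}{G}\right)^{1/4}n^{3/4}\left(1-\frac{12\pi^2}{(d-2)^2(\log n)^2}+O\left(\frac{\log\log n}{(\log n)^3}\right)\right),
\]
and for $d=2$ it is
\[
R_\pm=2\left(\frac{8\pi At}{\vol\log n}\right)^{1/4}n^{3/4}\left(1-\frac{3\pi^2}{4(\log\log n)^2}+O\left(\frac{\log\log\log n}{(\log\log n)^3}\right)\right).
\]

We may also take $t$ proportional to $n$. Let $\mu(x)=\lim T(0,x_n)/n$, where $x_n\in\L_n$ and $x_n/n\to x$, be the time constant.

\begin{corollary}\label{cor:mu}
Let $d\geq2$ and take exponential weights. With $g$ and $\ell$ evaluated at $L=|x|^{-2}$,
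\[
\mu(x)=\frac{g\,|x|^4}{16A}\left(1+\frac{3\pi^2}{\ell^2}+O\left(\frac{\log\ell}{\ell^3}\right)\right)\qquad\text{as }x\to0 .
\]
In particular, $\mu$ is not analytic at $0$.
\end{corollary}

Our second theorem concerns the inside of the delta. For exponential weights, put $\nu=3$ if $d=1$ and $\nu=4$ if $d\geq2$. The radius at time $t$ is asymptotic to $t^{1/\nu}r_n$, where
\[
r_n=\begin{cases}
3\bigl(\sqrt{a_0a_1}/4\bigr)^{1/3}n^{2/3},&d=1,\\
2\bigl(8\pi A/(\vol\log n)\bigr)^{1/4}n^{3/4},&d=2,\\
2(A/G)^{1/4}n^{3/4},&d\geq3.
\end{cases}
\]

\begin{theorem}\label{thm:inside}
Let $d\geq1$ and take exponential weights. Suppose that $x_n\in\L_n$ and $|x_n|/r_n\to\varrho\in[0,\infty)$. Then the finite dimensional distributions of
\[
\bigl(T(0,x_n+z)-\varrho^{\nu}\bigr)_{z\in\L}
\]
converge to those of independent exponential variables of rate $A$.
\end{theorem}

Thus, at distance $\varrho r_n$ from the axis, the cross section at time $t$ is locally a Bernoulli product field of density
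\[
1-\exp\bigl(-A(t-\varrho^\nu)_+\bigr).
\]
This answers the question on the density in \cite[Section 1.7]{BR}: in the bulk the rivers show no repulsion of random matrix type. The theorem also gives the time needed to cover a fixed set of $k$ vertices around $x_n$. In the limit, it is $\varrho^\nu$ plus the maximum of $k$ independent exponential variables.

\subsection{Outline of the proof}

We replace the time budget by a Lagrange multiplier and study the maximum of $\lambda\cdot x-\theta T(0,x)$. Its asymptotics are stated in Proposition \ref{prop:score}. Section \ref{sec:asymptotics} deduces Theorem \ref{thm:width} from that proposition, whose proof fills the next three sections.

Section \ref{sec:block} treats a block of slightly fewer than $L$ levels. We compute a Laplace transform in which detours undone by coalescence are not counted. We also show that all the vertices of a cell of side $\sqrt L$ together emit only about $N$ rivers. Section \ref{sec:upper} proves the upper bound: $N$ rivers are too few to sustain a faster path. Section \ref{sec:lower} proves the lower bound, by running a population of slightly fewer than $N$ rivers which seldom collide. Section \ref{sec:inside} proves Theorem \ref{thm:inside}.

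Several ingredients are borrowed. The test function $e^y\sin(\omega y)$ is standard for fronts with a cutoff \cite{BD,BBS}. Cutting a path at points below which it does not return comes from \cite{Pemantle,BG}. Summing a small exponential moment over coarse trajectories is familiar from directed polymers \cite{Lacoin}. Lemma \ref{lem:density} adapts an argument for coalescing walks \cite{BrG,vdBK}, and our last visit decompositions go back to \cite{DE}.

\subsection{Further directions}

We do not identify the fluctuations of the width for $d\geq2$. They should be governed by the Kardar-Parisi-Zhang class in dimension $d+1$, whose exponents are unknown. Theorem \ref{thm:inside} also says nothing about the outermost rivers on the scale of these fluctuations.

\subsection{Notation and conventions}

Positive constants $C,c$ depend only on the law of the model, unless stated otherwise, and may change from line to line. We write $f\asymp f'$ if $cf'\leq f\leq Cf'$. In Sections \ref{sec:asymptotics}--\ref{sec:lower} we assume $d\geq2$, and all statements are for sufficiently large $L$. A \emph{jump} is an edge which is not free. The displacement of a path is denoted by $\Delta$.

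\section{Asymptotics}\label{sec:asymptotics}

\subsection{Setup}

Let $g$ and $\ell$ be given by \eqref{eq:gl}, and let $\theta>0$ and $\lambda\in\R^d$ satisfy
\begin{equation}\label{eq:param}
\left|\frac{A\,\Gamma(1+\alpha)\,\theta^{-\alpha}L}{g}-1\right|\leq\ell^{-6},\qquad|\lambda|^2=\frac{2(1+\alpha)}{L}.
\end{equation}
The \emph{cost} of a path is $\theta$ times its weight, and its \emph{score} is $\lambda\cdot\Delta$ minus its cost. Define
\[
M_n=\max_{x\in\L_n}\bigl(\lambda\cdot x-\theta T(0,x)\bigr),\qquad\Lambda=(2+\alpha)\left(1-\frac{(1+\alpha)\pi^2}{2\ell^2}\right).
\]

\begin{proposition}\label{prop:score}
There are constants $C,K$ such that, for $L\geq K$, $n\geq L\ell^K$ and $\theta,\lambda$ as in \eqref{eq:param},
\[
\P\left(\left|\frac{LM_n}{n}-\Lambda\right|>C\,\frac{\log\ell}{\ell^3}\right)\leq\ell^{-4d}.
\]
\end{proposition}

Proposition \ref{prop:score} is proved in Sections \ref{sec:upper} and \ref{sec:lower}.

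\subsection{Proof of Theorem \ref{thm:width}}

Let $L$ solve \eqref{eq:L}, and put
\[
\lambda_0=\sqrt{\frac{2(1+\alpha)}L},\quad\theta_0=\frac{\alpha n}{Lt},\quad\eps=\frac{\log\ell}{\ell^3},\quad\beta=\frac{\alpha}{2+2\alpha},\quad\eta=\frac{(1+\alpha)\pi^2}{2\ell^2}.
\]
Note that $(1-\beta)\eta=(2+\alpha)\pi^2/(4\ell^2)$. Fix a unit vector $u$. To a path with $k$ steps and weight $w$ we attach the normalized displacement and weight
\[
X=\frac{u\cdot\Delta}{k\lambda_0},\qquad Y=\frac{nw}{kt}.
\]
For $\sigma\in[1/2,2]$, the parameters $L\sigma^{-2}$, $\theta_0\sigma^{-2/\alpha}$ and $\sigma\lambda_0u$ satisfy \eqref{eq:param}, and they change $\ell$ by $O(1)$. With these parameters the score of the path is $(k/L)\bigl(2(1+\alpha)\sigma X-\alpha\sigma^{-2/\alpha}Y\bigr)$. Set
\[
f_Y(\sigma)=\beta\sigma^{1-1/\beta}\,Y+(1-\beta)(1-\eta)\sigma .
\]
Let $k\geq\eps n/4$, and take the constant $K$ in the theorem large. By Proposition \ref{prop:score}, with probability $1-O(\ell^{-4d})$,
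\begin{equation}\label{eq:dual}
\max\bigl(X-f_Y(\sigma)\bigr)=O(\eps),
\end{equation}
where the maximum is over paths of $k$ steps from a given vertex.

\smallskip
\noindent\textbf{Step 1: upper bound.} Take $k=n$ and $\sigma=1$. A path of weight at most $t$ has $Y\leq1$, so $X\leq1-(1-\beta)\eta+C\eps$.

\smallskip
\noindent\textbf{Step 2: one segment.} Let $\sigma\in[3/4,3/2]$ and consider the maximizing path in \eqref{eq:dual}. Applying \eqref{eq:dual} also at $\sigma(1\pm\sqrt\eps)$ gives $f_Y(\sigma)\leq f_Y(\sigma(1\pm\sqrt\eps))+C\eps$. These two inequalities are linear in $Y$, and they give $Y=\sigma^{1/\beta}(1-\eta)+O(\sqrt\eps)$. The weighted arithmetic-geometric mean inequality gives $f_Y(\sigma)\geq Y^\beta(1-\eta)^{1-\beta}$. Since $\eta\leq\sqrt\eps$, the path satisfies
\begin{equation}\label{eq:segment}
Y=\sigma^{1/\beta}+O(\sqrt\eps),\qquad X\geq Y^\beta\bigl(1-(1-\beta)\eta\bigr)-C\eps .
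\end{equation}

\smallskip
\noindent\textbf{Step 3: meeting the budget.} Choose $J$ with $\eps/2<2^{-J}\leq\eps$. We concatenate segments of $\lfloor2^{-j}n\rfloor$ steps for $j=1,\dots,J$. Start from $\tau_1=1$. On segment $j$, use the path of Step 2 with $\sigma=\tau_j^\beta$, call its coordinates $(X_j,Y_j)$, and put $\tau_{j+1}=2\tau_j-Y_j$. The parameter and starting point of each segment are determined by the earlier levels, so Step 2 applies to it.

By \eqref{eq:segment} and induction, $\tau_j$ and $Y_j$ are $1+O(j\sqrt\eps)$. By telescoping,
\[
\sum_{j\leq J}2^{-j}Y_j=1-2^{-J}\tau_{J+1}\in[1-2\eps,1].
\]
So the total weight is at most $t$. Using $Y_j^\beta\geq1+\beta(Y_j-1)-Cj^2\eps$, we also get
\[
\sum_{j\leq J}2^{-j}X_j\geq1-(1-\beta)\eta-C\eps .
\]
We finish along the free path. It moves by $O(\ell\sqrt n)\leq\eps n\lambda_0$, except with probability $O(e^{-\ell^2})$.

\smallskip
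Thus, with probability $1-O(J\ell^{-4d})$, the support function of $\cD_t(n)$ at $u$ equals $n\lambda_0\bigl(1-(1-\beta)\eta+O(\eps)\bigr)$. Apply this on an $\eps$-net of the unit sphere with $O(\ell^{3d-3})$ points. The upper bounds show that $\cD_t(n)$ lies in the ball of radius $R_+$. Its support function is therefore $R_+$-Lipschitz, and the lower bounds extend to all $u$. This proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:mu}}

By the usual subadditive argument (see for instance \cite{Martin}), $\mu$ is convex, and almost surely $T(0,x)/n-\mu(x/n)\to0$ uniformly for $x\in\L_n$ with $x/n$ in a neighborhood of $0$. Apply Theorem \ref{thm:width} with $t=\tau n$ for small fixed $\tau$, and let $n\to\infty$. Then $L$ and $R_\pm/n$ depend only on $\tau$. We obtain $\mu(x)\leq\tau$ for $|x|\leq R_-/n$, and $\mu(x)\geq\tau$ for small $|x|>R_+/n$. Here \eqref{eq:L} reads $\tau=g/(AL^2)$, and
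\[
\frac{R_\pm}n=\frac2{\sqrt L}\left(1-\frac{3\pi^2}{4\ell^2}+O\left(\frac{\log \ell}{\ell^3}\right)\right).
\]
Eliminating $L$ gives the result. \qed

\section{Estimates for one block}\label{sec:block}

Fix $L,\theta,\lambda$ as in \eqref{eq:param}. Let $h$ be the power of $2$ with $\frac12L\ell^{-12}<h\leq L\ell^{-12}$. A \emph{block} consists of $h$ consecutive steps. Put
\[
\delta=h/L\asymp\ell^{-12},\qquad b=g/L,\qquad N=e^\ell\asymp L^{d/2-1}g .
\]
Note that $g\leq CN$, and that $\theta$ is at least a positive power of $L$. Integrating \eqref{eq:weights} by parts gives, uniformly for complex $\zeta$ with $|\zeta-1|\leq1/2$,
\begin{equation}\label{eq:laplace}
\int e^{-\zeta\theta w}\,dF_e(w)=p_e\,b\,\zeta^{-\alpha}\bigl(1+O(\ell^{-6})\bigr).
\end{equation}

\subsection{Random walk estimates}

Let $\cN_j$ be the event that $S_i\neq S'_i$ for $1\leq i\leq j$. Put $q_j=\P(\cN_j)$, with $q_0=1$, and $Q_j=q_1+\dots+q_j$. Fix a basis of $\L$. An \emph{$r$-box} is a translate of the set of $r^d$ points whose coordinates in this basis lie in $\{0,\dots,r-1\}$. We use freely the local limit theorem \cite{LL}, and in particular the bound $\P(S_j=x)\leq Cj^{-d/2}$.

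\begin{lemma}\label{lem:rw}
\begin{enumerate}
\item[(a)] We have $q_j\asymp1/G_j$ and $Q_j\asymp j/G_j$. Moreover $bQ_h=\delta(1+O(\ell^{-6}))$.
\item[(b)] There is an integer $k_0$ such that, for all $r\geq1$, the free paths from two vertices of an $r$-box meet within $s=k_0r^2$ steps with probability at least $c\,s\,r^{-d}/G_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposing according to the last meeting gives $\sum_{i=0}^j\P(S_i=S'_i)\,q_{j-i}=1$. As $q_j$ decreases, $q_jG_j\leq1$. The same identity at time $2j$ gives
\[
1\leq q_jG_j+Cj^{-d/2}\sum_{i<j}q_i\leq q_jG_j+Cj^{1-d/2}/G_j .
\]
This proves the first two claims. It also shows that $q_j=(1+O(\ell^{-6}))/g$ for $h(\log L)^{-8}\leq j\leq h$. The smaller $j$ contribute at most $h(\log L)^{-8}=O(\ell^{-6}h/g)$ to $Q_h$. This proves (a).

For (b), take $k_0$ large. Two independent walks started in the box meet on average at least $cs^{1-d/2}\asymp sr^{-d}$ times by time $s$. This expectation is at most $G_s$ times the probability that they meet.
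\end{proof}

\subsection{Essential paths}

Consider a path from level $0$ to level $s$ whose jumps start at levels $s_1<\dots<s_k$, and put $s_{k+1}=s$. Call it \emph{essential} if, for each $i$, the free path from the starting vertex of the $i$th jump is disjoint from it on the levels $s_i+1,\dots,s_{i+1}$. Among the paths of least weight between two vertices, any one with the fewest jumps is essential. Indeed, otherwise a piece of it could be replaced by a free path.

For $\eta\in\R^d$ and $|\zeta-1|\leq1/2$, define
\[
Z_s(\eta)=\E\sum_{y\in\L_s}e^{\eta\cdot y-\theta T(0,y)/2},\qquad\Phi(\zeta)=\E\sum e^{\zeta\cdot\mathrm{score}} .
\]
The last sum is over essential paths of $h$ steps from the origin. Let
\[
\psi(\zeta)=(1+\alpha)\zeta^2+\zeta^{-\alpha}.
\]

\begin{lemma}\label{lem:transform}
\begin{enumerate}
\item[(a)] If $bQ_s\leq c$, then $Z_s(0)\leq1+CbQ_s$.
\item[(b)] For each fixed $B$, we have $Z_s(\eta)\leq2$ whenever $s\leq h$ and $|\eta|^2s\leq B\delta$.
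\item[(c)] Uniformly for $|\zeta-1|\leq1/2$, we have $\Phi(\zeta)=1+\delta\psi(\zeta)+O(\delta\ell^{-5})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut an essential path of $s$ steps at the starts of its jumps. Different pieces use different levels. On a piece that begins with a jump, the path and the competing free path are independent walks until they meet. By \eqref{eq:laplace}, for a complex vector $\eta$,
\begin{equation}\label{eq:expansion}
\E\sum_{\text{essential}}e^{\eta\cdot\Delta-\zeta\cdot\mathrm{cost}}=\sum_{k\geq0}\ \sum_{j_0+\dots+j_k=s}\E\bigl[e^{\eta\cdot S_{j_0}}\bigr]\prod_{i=1}^kI_{j_i},
\end{equation}
where $j_0\geq0$, $j_1,\dots,j_k\geq1$, and
\[
I_j=b\zeta^{-\alpha}\,\E\bigl[(1+O(\ell^{-6}))\,e^{\eta\cdot S_j}\,;\,\cN_j\bigr].
\]
For real $\eta$ and $\zeta=1/2$, the left side of \eqref{eq:expansion} is at least $Z_s(\eta)$. When $\eta=0$, the terms with $k$ jumps sum to at most $(CbQ_s)^k$. This proves (a).

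Now let $j\leq h$ and $|\eta|^2j\leq B\delta$. Then $\E e^{\eta\cdot S_j}=1+O(\delta)$. Split according to whether $|\eta\cdot S_j|\leq\ell\sqrt\delta$. By Hoeffding's inequality and the bound $q_j\geq c/g\geq ce^{-\ell}$,
\[
\E\bigl[|e^{\eta\cdot S_j}-1|\,;\,\cN_j\bigr]\leq C\ell\sqrt\delta\,q_j+Ce^{-c\ell^2}\leq C\ell^{-5}q_j .
\]
Hence $I_j=b\zeta^{-\alpha}q_j(1+O(\ell^{-5}))$, and the terms with $k\geq1$ jumps sum to at most $(C\delta)^k$ in absolute value. This proves (b).

For (c), take $s=h$ and $\eta=\zeta\lambda$. The term $k=0$ is $1+(1+\alpha)\zeta^2\delta+O(\delta^{3/2})$. By Lemma \ref{lem:rw}(a), the terms $k=1$ sum to $\delta\zeta^{-\alpha}(1+O(\ell^{-5}))$. The remaining terms sum to $O(\delta^2)$.
\end{proof}

The next lemma provides the test function for both bounds.

\begin{lemma}\label{lem:eigen}
Suppose that $\Phi_*(\zeta)=1+\delta\psi(\zeta)+O(\delta\ell^{-5})$ for $|\zeta-1|\leq1/4$. Let $\ell'=\ell+O(\log\ell)$ and $\omega=\pi/\ell'$, and choose a sign $\pm$. There are real numbers $z,v,\rho$ such that $\Phi_*(z+i\omega)e^{-(z+i\omega)v}=\rho$ and
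\[
z=1+O(\ell^{-2}),\qquad v=\delta\left(\Lambda+O\left(\frac{\log\ell}{\ell^3}\right)\right),\qquad\log\rho=\pm\delta\ell^{-3}(1+o(1)).
\]
\end{lemma}

\begin{proof}
All derivatives below are evaluated at $1$, where $\psi=\psi'=2+\alpha$ and $\psi''=(1+\alpha)(2+\alpha)$. Define $z$ by
\[
(z-1)\psi''=\omega^2\bigl(\psi'''/6-\psi''/2\bigr)\mp\ell^{-3},
\]
and let $v=\omega^{-1}\operatorname{Im}\log\Phi_*(z+i\omega)$. Since $\log\Phi_*=\delta\psi+O(\delta\ell^{-5})$, Taylor's formula gives
\begin{align*}
v/\delta&=\psi-\tfrac12\omega^2\psi''\mp\ell^{-3}+O(\ell^{-4}),\\
\operatorname{Re}\log\Phi_*(z+i\omega)/\delta&=z\psi-\tfrac12\omega^2\psi''+O(\ell^{-4}).
\end{align*}
The first line is the claim on $v$. Subtracting $z$ times the first line from the second gives the claim on $\rho$.
\end{proof}

Given these parameters, we write $\varphi(y)=e^{zy}\sin(\omega y)$. If $\Phi_*(\zeta)=\E\sum e^{\zeta Y}$ for a random collection of scores $Y$, then taking imaginary parts gives
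\begin{equation}\label{eq:eigen}
\E\sum\varphi(y+Y-v)=\rho\,\varphi(y)\qquad\text{for all }y\in\R .
\end{equation}

\subsection{The number of rivers leaving a cell}

For $y\in\L_s$ and $\eta\in\R^d$, let
\[
f_s(\eta)=\E\max_{x\in\L_0}\exp\bigl(\eta\cdot(y-x)-\theta T(x,y)/2\bigr).
\]
This does not depend on $y$.

\begin{lemma}\label{lem:density}
For $1\leq n\leq L$, we have $f_n(0)\leq Cg/n$.
\end{lemma}

\begin{proof}
For $y\in\L_n$, let $U(y)=\max_{x\in\L_0}e^{-\theta T(x,y)/2}\in(0,1]$. Its mean $m_n=f_n(0)$ is nonincreasing in $n$, and $m_0=1$. Suppose that $m_n\geq Kb$ for a large constant $K$. Put $r=\lceil(2/m_n)^{1/d}\rceil$ and $s=k_0r^2$. Then $cm_n\leq r^{-d}\leq m_n/2$. As $d\geq2$, we also have $s\leq C/m_n\leq C/(Kb)$. So Lemma \ref{lem:transform}(a) applies, and $G_s\leq Cg$.

Tile $\L_n$ by $r$-boxes. In each box, list the vertices by decreasing $U$, breaking ties lexicographically. Pair the first with the second, the third with the fourth, and so on. Write each pair as $(y,y')$ with $U(y)\geq U(y')$. In each box the values $U(y')$ sum to at least $\frac12(\sum U-1)$. For $x\in\L_{n+s}$,
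\[
U(x)\leq\sum_{y\in\L_n}U(y)e^{-\theta T(y,x)/2}-\sum_{(y,y')}U(y')\,\one\{\text{the free paths from $y$ and $y'$ both visit $x$}\}.
\]
This holds because $U(x)$ is the largest term of the first sum, and each term removed is dominated by its partner, which is kept.

Take expectations, average over $x$ in a box, and use invariance under translations by $r\L$. Lemmas \ref{lem:rw} and \ref{lem:transform}(a) give
\[
m_{n+s}\leq m_n\left(1+\frac{Cbs}{G_s}\right)-\frac{csr^{-d}}{G_s}\bigl(m_n-r^{-d}\bigr)\leq m_n\left(1-\frac{csm_n}{g}\right)
\]
if $K$ is large. Hence $1/m_{n+s}\geq1/m_n+cs/g$.

Iterate from $n_0=0$. This produces times $n_i$ with $1/m_{n_i}\geq cn_i/g$ and $n_{i+1}\leq n_i+C/m_{n_i}\leq Cg/m_{n_i}$. By monotonicity, $m_n\leq Cg/n$ for $n_i\leq n\leq n_{i+1}$. If the iteration stops because $m_{n_i}<Kb$, then $m_n\leq Kg/n$ for $n_i\leq n\leq L$.
\end{proof}

Fix a grid of cubes of side $\sqrt L$ in $\R^d$. A \emph{cell} is the intersection of a level with one of these cubes.

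\begin{lemma}\label{lem:cell}
For each fixed $B$ there is a constant $C_B$ such that every cell $\mathcal B\subset\L_0$ satisfies
\[
\E\sum_{y\in\L_h}\max_{x\in\mathcal B}\exp\left(\frac{B|y-x|}{\sqrt L}-\frac{\theta T(x,y)}2\right)\leq C_B\,\ell^{12}N .
\]
\end{lemma}

\begin{proof}
We first show that $f_h(\eta)\leq Cg/h$ when $|\eta|=O(L^{-1/2})$. Summing over the vertex at the middle level gives $f_{2s}(\eta)\leq f_s(\eta)Z_s(\eta)$. With $\gamma=2^{-1/2}$, H\"older's inequality gives
\[
f_s(\eta)\leq f_s(0)^{1-\gamma}f_s(\eta/\gamma)^\gamma .
\]
Put $s_j=2^{-j}h$, $\eta_j=\gamma^{-j}\eta$ and $A_j=f_{s_j}(\eta_j)\,s_j/g$. Since $|\eta_j|^2s_j=O(\delta)$, Lemmas \ref{lem:transform}(b) and \ref{lem:density} give $A_j\leq CA_{j+1}^\gamma$. When $s_j=1$, we have $A_j\leq Z_1(\eta_j)/g\leq C$. Therefore $A_0\leq C^{1+\gamma+\gamma^2+\cdots}$, as claimed.

Next, $e^{B|\Delta|/\sqrt L}\leq e^{-|\Delta|/\sqrt L}\sum_\eta e^{\eta\cdot\Delta}$, where $\eta$ runs over the $2d$ vectors of length $(B+1)\sqrt{d/L}$ along the coordinate axes. So the expectation in the lemma is at most
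\[
\frac{Cg}{h}\sum_{y\in\L_h}e^{-\operatorname{dist}(y,\mathcal B)/\sqrt L}\leq\frac{CgL^{d/2}}{h}\leq\frac{CN}\delta .\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

Let $\ell'=\ell+K_1\log\ell$, where the constant $K_1$ is chosen below. Take $z,v,\rho$ from Lemma \ref{lem:eigen} with $\Phi_*=\Phi$ and the minus sign. Put
\[
a=100\log\ell,\qquad m=\lceil\ell^{17}\rceil .
\]
A \emph{chain} is a sequence of vertices $x_0,x_1,\dots$ on consecutive levels from $h\Z$. Its \emph{gain} after $j$ blocks is
\[
\Theta_j=\sum_{i=1}^j\bigl(Y(x_{i-1},x_i)-v\bigr),\qquad\text{where}\quad Y(x,y)=\lambda\cdot(y-x)-\theta T(x,y).
\]
Thus $M_{jh}-jv$ is the largest gain of a chain of $j$ blocks from the origin. Apply Lemma \ref{lem:cell} to the first block and Lemma \ref{lem:transform}(b) to the others. For every cell $\mathcal B$ this gives the rough bound
\begin{equation}\label{eq:rough}
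\E\sum_{x_1,\dots,x_j}\max_{x_0\in\mathcal B}\exp\Bigl(z\Theta_j+L^{-1/2}\sum_{i=1}^j|x_i-x_{i-1}|\Bigr)\leq e^{C(j+\ell)}.
\end{equation}

\subsection{Good cells are rare}

Call a cell \emph{good} if some chain started in it has $\Theta_j\geq0$ for all $j\leq m$.

\begin{lemma}\label{lem:good}
A given cell is good with probability at most $C\ell^{213-K_1}$.
\end{lemma}

\begin{proof}
Let $I=[a,\ell'-a]$ and $\varphi_*=e^{z(\ell'-a)}\sin\omega$. Let $\chi$ equal $0$ below $I$, $\varphi$ on $I$, and $\varphi_*$ above $I$. Then $\chi\geq0$, and
\[
\chi(y)\leq\varphi(y)+2e^{zy}\one\{y\notin[0,\ell'-1]\}\qquad\text{for all }y\in\R .
\]
To leave $[0,\ell'-1]$ from $I$ in one block, a path needs a score $Y$ with $|Y-v|\geq a-1$. Since $\Phi(z\pm\frac14)\leq2$, the essential paths with this property contribute at most $Ce^{-a/4}$ to $\E\sum e^{z(Y-v)}$. On $I$ we have $\varphi(y)\geq e^{zy}/\ell$. Every finite $Y(0,x)$ is the score of an essential path ending at $x$. Hence \eqref{eq:eigen} gives, for $y\in I$,
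\begin{equation}\label{eq:super}
\E\sum_{x\in\L_h}\chi\bigl(y+Y(0,x)-v\bigr)\leq\rho'\varphi(y),\qquad\rho'=\rho+C\ell e^{-a/4}\leq e^{-c\ell^{-15}}.
\end{equation}

For $y\geq a$, let $P(y)$ be the probability that some chain from a given vertex has $y+\Theta_j\geq a$ for all $j\leq m-1$. We claim that
\begin{equation}\label{eq:survival}
P(y)\leq C\ell\,e^{z(y-\ell'+a)}.
\end{equation}
This is trivial above $I$, so let $y\in I$. Let $A_j$ be the expected sum of $\varphi(y+\Theta_j)$ over the chains of $j$ blocks for which $y+\Theta_i$ stays in $I$. Let $B_j$ be the expected number of chains of $j$ blocks that first leave $I$ at block $j$, and do so upward. By \eqref{eq:super} and the independence of the blocks, $A_j+\varphi_*B_j\leq\rho'A_{j-1}$. Therefore
\[
P(y)\leq\sum_jB_j+\ell A_{m-1}\leq\frac{\varphi(y)}{\varphi_*}+\ell e^{-c\ell^2}\varphi(y),
\]
which proves \eqref{eq:survival}.

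Now condition on the first block and sum over the vertex $x_1$. By \eqref{eq:survival} and Lemma \ref{lem:cell}, a cell $\mathcal B$ is good with probability at most
\[
C\ell\,e^{-z(\ell'-2a)}\,\E\sum_{x_1}\max_{x_0\in\mathcal B}e^{zY(x_0,x_1)}\leq C\ell^{13}Ne^{-z(\ell'-2a)}.
\]
Since $z(\ell'-2a)=\ell'-2a+o(1)$, this is the stated bound.
\end{proof}

\subsection{Coarse graining}

Put $J=m^2$ and $u=\ell^{-18}$. For cells $\mathcal B\subset\L_0$ and $\mathcal B'\subset\L_{Jh}$, let $\Theta(\mathcal B,\mathcal B')$ be the largest gain of a chain from $\mathcal B$ to $\mathcal B'$.

\begin{lemma}\label{lem:coarse}
If $K_1$ is large enough, then $\sum_{\mathcal B'}\E\,e^{u\Theta(\mathcal B,\mathcal B')}\leq\ell^C$ for every cell $\mathcal B$.
\end{lemma}

\begin{proof}
Call a chain of $J$ blocks \emph{long} if $\sum|x_i-x_{i-1}|>J^2\sqrt L$, and \emph{short} otherwise. We bound the two contributions separately.

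Suppose that $\mathcal B'$ is at distance $x\sqrt L$ from $\mathcal B$. By \eqref{eq:rough}, the largest gain $\Theta$ of a long chain between them satisfies
\[
\E e^{z\Theta}\leq e^{CJ-\max(J^2,x)}\leq e^{-x/2}.
\]
By Jensen's inequality $\E e^{u\Theta}\leq e^{-ux/4}$. The sum of these bounds over $\mathcal B'$ is at most $Cu^{-d}$.

Short chains stay in a deterministic family $\mathcal F$ of at most $CJ^{2d+1}$ cells on the levels $0,h,\dots,Jh$. For a cell in $\mathcal F$, let $U\geq0$ be the largest gain of a chain of at most $m$ blocks started in it. Let $U_*$ be the maximum of $U$ over $\mathcal F$. By \eqref{eq:rough}, $\E e^{zU_*}\leq e^{Cm}$. Since $um\to0$, Jensen's inequality gives $\E e^{8uU_*}\leq2$.

For $0\leq i<m$, let $V_i$ be the maximum of $U$ over the good cells of $\mathcal F$ on the levels $kh$ with $im\leq k<(i+1)m$. Put $V_i=0$ if there is no such cell. By Lemma \ref{lem:good}, we may fix $K_1$ so that $\P(V_i\neq0)\leq1/(2m^2)$. The Cauchy-Schwarz inequality then gives $\E e^{4uV_i}\leq1+1/m$. The $V_i$ with even $i$ are independent, and so are those with odd $i$.

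We cut a short chain into pieces, starting from $k=0$. While $k\leq J-m$, look for the first $j\in\{1,\dots,m\}$ with $\Theta_{k+j}<\Theta_k$. If it exists, cut at $k+j$; this piece has negative gain. Otherwise cut at $k+m$; this piece starts in a good cell. Pieces of the second kind have length $m$, so at most one of them starts in each interval $[im,(i+1)m)$. The final remainder has fewer than $m$ blocks. Thus every short chain satisfies
\[
\Theta_J\leq\sum_{i<m}V_i+U_* .
\]
By H\"older's inequality with exponents $4,4,2$, we have $\E\exp\bigl(u(\sum V_i+U_*)\bigr)\leq C$. Short chains can end in at most $CJ^{2d}$ cells, and the lemma follows.
\end{proof}

Let $n=jJh$. Sum over the cells visited on the levels $Jh,2Jh,\dots,n$, and use independence. Lemma \ref{lem:coarse} gives $\E\exp\bigl(u(M_n-jJv)\bigr)\leq\ell^{Cj}$, where we may assume $C\geq5d$. So, except with probability $\ell^{-5d}$,
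\[
M_n\leq jJv+2Cj\,\ell^{18}\log\ell\leq\frac nL\left(\Lambda+O\left(\frac{\log\ell}{\ell^3}\right)\right),
\]
because $n/L=jJ\delta\asymp j\ell^{22}$.

For general $n\geq L\ell^K$, extend the optimal path along free edges to the next multiple of $Jh$. This changes $n/L$ by $O(\ell^{22})$. It changes the score by $O(\ell^{22})$, except with probability $O(e^{-\ell})$. Both changes are negligible for large $K$. This proves the upper bound in Proposition \ref{prop:score}.

\section{The lower bound}\label{sec:lower}

\subsection{The children of a vertex}\label{sec:children}

Let $W=24\log\ell$, and consider the free path from the origin during one block. A \emph{candidate} is a jump of cost at most $W$ that starts on this path. Its \emph{branch} is the path which takes that jump and then follows free edges. The candidate is \emph{successful} if its branch does not meet the free path again during the block. By \eqref{eq:weights}, a jump with step $e$ has cost at most $W$ with probability at most $Cp_ebW^\alpha$.

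The origin has at most two \emph{children} on level $h$. One is the endpoint of the free path. If there is exactly one successful candidate, the other is the endpoint of its branch. We discard any child with $|\lambda\cdot\Delta|>1$. Each child carries the score $Y\in[-W-1,1]$ of the path that defines it.

\begin{lemma}\label{lem:children}
For $|\zeta-1|\leq1/4$, we have $\E\sum_{\mathrm{children}}e^{\zeta Y}=1+\delta\psi(\zeta)+O(\delta\ell^{-5})$.
\end{lemma}

\begin{proof}
Children correspond to essential paths. By Lemma \ref{lem:transform}(c), it suffices to bound the contribution of the omitted essential paths to $\Phi(\operatorname{Re}\zeta)$.

Paths with at least two jumps contribute $O(\delta^2)$. Paths with one jump, of cost above $W$, contribute $O(\delta e^{-W/4})=O(\delta\ell^{-6})$, by \eqref{eq:laplace} at $\zeta=1/2$. Paths with at most one jump and $|\lambda\cdot\Delta|>1$ contribute $O\bigl((1+bh)e^{-c/\delta}\bigr)$, which is negligible because $bh\leq Ce^\ell$.

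The remaining paths contribute at most $C$ times the expected number of pairs of successful candidates. Suppose that two such candidates start at levels $s\leq s'$. Then the first branch avoids the free path on the levels in $(s,s']$, and the second avoids it on those in $(s',h]$. These requirements concern disjoint sets of steps. So the expected number of pairs is at most
\begin{equation}\label{eq:pairs}
C(bW^\alpha)^2\sum_{s\leq s'<h}q_{s'-s}\,q_{h-s'}\leq C(bW^\alpha Q_h)^2=O(\delta^2W^{2\alpha}).\qedhere
\end{equation}
\end{proof}

The \emph{explored set} $\cE$ is the union of the free path and the branches of all candidates, on the levels $0,\dots,h$. Its section $\cE_s$ on level $s$ is determined by the edges that leave lower levels. The set $\cE$ is closed under following free edges within the block. The children are determined by the edges that leave $\cE$. For $x\in\L$, let
\[
H(x)=\P\bigl(\cE\cap(x+\cE')\neq\emptyset\bigr),
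\]
where $\cE'$ is an independent copy of $\cE$.

\begin{lemma}\label{lem:collide}
\begin{enumerate}
\item[(a)] Consider two vertices of the same level, with independent copies of the environment. Then $\E\sum H(y-y')\leq\ell^C/N$, where $y$ runs over the children of the first vertex and $y'$ over those of the second.
\item[(b)] We have $\E\bigl[H(y-y')\,;\,\text{the origin has two children }y,y'\bigr]\leq\ell^CN^{-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:capacity}
\sum_{x\in\L}H(x)\leq Ch/g .
\end{equation}
Counting the branches that have not yet rejoined the free path gives $\E|\cE_s|\leq1+CbW^\alpha Q_s\leq2$. For each $x$ such that $\cE$ meets $x+\cE'$, let $s$ be the last level on which this happens. Choose $y\in\cE_s$ and $y'\in\cE'_s$ with $y-y'=x$. The difference of the free paths from $y$ and $y'$, each in its own environment, does not return to $x$ during the block. For given $s,y,y'$, and conditionally on the lower levels, this has probability $q_{h-s}$. Hence $\sum_xH(x)\leq4\sum_{s\leq h}q_{h-s}$, which gives \eqref{eq:capacity}.

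Next, any given $y$ is a child of the origin with probability at most $Ch^{-d/2}$. This is clear for the free path. Consider a candidate that starts at level $h-j$. We only require its branch to avoid the free path for $\lfloor j/2\rfloor$ steps. At least $h/2$ steps of the path then remain unconstrained. So the probability that $y$ is the second child is at most
\[
CbW^\alpha\sum_{j\leq h}q_{\lfloor j/2\rfloor}\,h^{-d/2}\leq Ch^{-d/2}.
\]
With \eqref{eq:capacity}, this bounds the expectation in (a) by $Ch^{1-d/2}/g\leq\ell^C/N$.

In the same way, the expectation in (b) is at most
\[
CbW^\alpha\sum_{j\leq h}\E\bigl[H(S_j-S'_j)\,;\,\cN_j\bigr]\leq CbW^\alpha\sum_{j\leq h}q_{\lfloor j/2\rfloor}\min\bigl(1,Cj^{-d/2}h/g\bigr).
\]
Split the sum at $j_0=hN^{-1/d}$, and note that $G_{\lfloor j_0\rfloor}\asymp g$. The terms $j\leq j_0$ contribute at most $CW^\alpha\delta N^{-1/d}$. For $j>j_0$ the minimum is at most $\ell^CN^{-1/2}$, so these terms contribute at most $\ell^CN^{-1/2}$.
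\end{proof}

\subsection{A population of rivers}

Let $\ell'=\ell-K_2\log\ell$, where the constant $K_2$ is chosen below. Take $z,v,\rho$ from Lemma \ref{lem:eigen}, with the transform of Lemma \ref{lem:children} and the plus sign. Let $\varphi_0=\varphi\one_{(0,\ell')}$. Define the \emph{value} of a height $s\in(0,\ell')$ by
\[
\Psi(s)=\E\sum_{\mathrm{children}}\varphi_0(s+Y-v),
\]
and put $\Psi=0$ outside $(0,\ell')$. Since $\varphi_0\geq\varphi$ on $[-\ell',2\ell']$, equation \eqref{eq:eigen} gives $\Psi\geq\rho\varphi_0$. Hence, for $s\in(0,\ell')$,
\begin{equation}\label{eq:value}
\E\sum_{\mathrm{children}}\Psi(s+Y-v)\geq\rho\,\Psi(s),\qquad\ell^{-8}e^s\leq\Psi(s)\leq Ce^s .
\end{equation}
For the lower bound on $\Psi$, use the central limit theorem. With probability at least $c$, the free child moves the height toward $\ell'/2$ by an amount in $[\sqrt\delta,2\sqrt\delta]$. In that case $\varphi_0\geq c\,\omega\sqrt\delta\,e^s\geq c\ell^{-7}e^s$ at its new height.

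We now fix the following parameters, redefining $m$:
\[
D=4d+50,\quad m=\lceil\ell^D\rceil,\quad\eta=\ell^{-D-50},\quad\gamma=\ell^{-17}e^{-\ell'},\quad\cV_{\max}=\ell/\gamma .
\]
A \emph{population} is a finite set of particles $i$, with positions $x_i$ on a common level and heights $s_i\in(0,\ell')$, such that
\[
\cV:=\sum_i\Psi(s_i)\leq\cV_{\max},\qquad\sum_{i'\neq i}H(x_i-x_{i'})\leq\eta\quad\text{for every }i .
\]
By \eqref{eq:value}, it has at most $\ell^{26}e^{\ell'}$ particles. The next generation is built as follows.
\begin{enumerate}
\item Give each particle $i$ an independent copy of the environment in the next block. In it, form the explored set $\cE^i$ and the children of $x_i$. A child with score $Y$ receives the height $s_i+Y-v$.
\item Delete the children of $i$ if $\cE^i$ meets $\cE^{i'}$ for some $i'\neq i$.
\item Delete a child $y$ if $\sum H(y-y')>\eta$, where $y'$ runs over all the other children produced in step (1).
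\item Delete the children with heights outside $(0,\ell')$. Then delete children one at a time until the total value is at most $\cV_{\max}$.
\end{enumerate}
The result is again a population, possibly empty.

This process can be realized in the true environment. At a vertex that belongs to some $\cE^i$, use the outgoing edges from the copy with the smallest such $i$. At all other vertices use fresh independent variables. The choice of copy on a level depends only on lower levels. So the resulting environment has the law of Definition \ref{def:model} and is independent of the earlier blocks. If $\cE^i$ meets no other explored set, this environment agrees with copy $i$ on $\cE^i$. Every surviving child is therefore joined to its parent by a true path with the recorded score.

\begin{lemma}\label{lem:survive}
If $K_2$ is large enough, a population started from one particle of height $\ell'-1$ is nonempty after $m$ generations with probability at least $\ell^{-26}$.
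\end{lemma}

\begin{proof}
Condition on a generation, of total value $\cV$. Let $X_i$ be the total value of the children of $i$ after step (1), and put $\cV'=\sum X_i$. The $X_i$ are independent, and $0\leq\gamma X_i\leq C\ell^{-17}$. Also $\E X_i\geq\rho\Psi(s_i)$, with $\rho\geq1+c\ell^{-15}$. Hence
\begin{equation}\label{eq:expmoment}
\E e^{-\gamma\cV'}\leq\prod_i\exp\bigl(-\gamma(1-C\ell^{-17})\E X_i\bigr)\leq\exp\bigl(-\gamma(1+\ell^{-16})\cV\bigr).
\end{equation}

Particle $i$ loses its children in step (2) with probability at most $\eta$. By Lemma \ref{lem:collide} and Markov's inequality, it loses a child in step (3) with probability at most
\[
\eta^{-1}\bigl(\ell^{26}e^{\ell'}\ell^C/N+\ell^CN^{-1/d}\bigr).
\]
We fix $K_2$ so that this is at most $\eta$. By \eqref{eq:value}, $X_i\leq C\ell^8\Psi(s_i)$. So the value lost in steps (2) and (3) has mean at most $C\ell^8\eta\cV$. It exceeds $\ell^{-16}\cV$ with probability at most $C\ell^{24}\eta$. If step (4) deletes a child of positive value, the remaining value is at least $\cV_{\max}/2$.

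Let $\cV_k$ be the total value of generation $k$. The preceding bounds and \eqref{eq:expmoment} give
\[
\E e^{-\gamma\cV_{k+1}}\leq\E e^{-\gamma\cV_k}+C\ell^{24}\eta+e^{-\ell/2}.
\]
By \eqref{eq:value}, $\gamma\cV_0\geq c\ell^{-25}$. Therefore
\[
\P(\cV_m=0)\leq\E e^{-\gamma\cV_m}\leq1-c\ell^{-25}+C\ell^{-26}+me^{-\ell/2}\leq1-\ell^{-26}.\qedhere
\]
\end{proof}

\subsection{Restarting the population}

Start from one particle at the origin, with height $\ell'-1$. At the beginning of block $j$, designate one particle of the current generation. Let $\Delta_j$ be the displacement of its true free path during that block. If the population dies out in block $j$, restart it from the endpoint of this free path, with height $\ell'-1$. Call each run of the population an \emph{attempt}.

Along a line of descent within one attempt, the score minus $v$ per block equals the change in height, which is at least $-\ell'$. So, if $\mathsf n_k$ attempts have been started by the end of block $k$,
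\[
M_{kh}\geq kv-\mathsf R_k,\qquad\mathsf R_k=(\ell'+2)\,\mathsf n_k+\sum_{j\leq k}\bigl(|\lambda\cdot\Delta_j|-1\bigr)_+ .
\]
Each $\Delta_j$ has the law of $S_h$, so each term of the last sum has mean at most $e^{-c/\delta}$. Given the past, each attempt lasts at least $m$ blocks with probability at least $\ell^{-26}$. At most $k/m+1$ of the first $\mathsf n_k$ attempts can last that long. By Wald's argument, $\E\,\mathsf n_k\leq\ell^{26}(k/m+1)$.

For $k\geq m$ we obtain $\E\,\mathsf R_k\leq Ck\ell^{27-D}$, and hence
\[
\P\bigl(\mathsf R_k>k\delta\ell^{-3}\bigr)\leq C\ell^{42-D}=C\ell^{-4d-8}.
\]
With the estimate of $v$ in Lemma \ref{lem:eigen}, this is the required lower bound on $M_{kh}$. For general $n$, complete the path by fewer than $h$ free steps. This changes the score by at most $1$, except with probability $e^{-c/\delta}$. The proof of Proposition \ref{prop:score} is complete. \qed

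\section{The inside of the delta}\label{sec:inside}

In this section the weights are exponential and $d\geq1$. We use the following law of large numbers. For fixed $t>0$ and a unit vector $u$, in probability,
\begin{equation}\label{eq:lln}
\frac1{r_n}\max_{x\in\cD_t(n)}u\cdot x\to t^{1/\nu},\qquad\frac1{r_n}\max_{x\in\cD_t(n)}|x|\to t^{1/\nu}.
\end{equation}
For $d\geq2$ this follows from Theorem \ref{thm:width}.

For $d=1$, let $H_t(i)$ be the height of the delta in column $i$ of $\Z^2$, with $a_1$ the vertical parameter. By \cite[Theorem 1.4]{BR},
\[
i^{-2/3}\Bigl(H_t(i)-\frac{a_1}{a_0}\,i\Bigr)\to\frac{3}{2a_0}(2t)^{1/3}(a_1A)^{2/3}\qquad\text{in probability.}
\]
If $i+j=n$, then $H_t(i)\geq j$ exactly when $\cD_t(n)$ contains a vertex at or above $(i,j)$. This gives \eqref{eq:lln}, after a change of coordinates and by symmetry.

For $d=1$ we have the classical estimate $q_j\asymp j^{-1/2}$. So in every dimension $q_{\lfloor j/2\rfloor}\asymp q_j$ and $Q_j\asymp jq_j\geq c\sqrt j$.

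\subsection{Passage times from a whole level}

For $z\in\L_0$, let $T_s(z)=\min_{y\in\L_{-s}}T(y,z)$. As $s\to\infty$, this increases to a limit $T_\infty(z)$.

\begin{lemma}\label{lem:line}
The variables $T_\infty(z)$ are independent exponentials of rate $A$. Moreover, for each $\eps>0$, the number of $y\in\L_{-s}$ with $T(y,z)\leq T_s(z)+\eps$ tends to infinity almost surely.
\end{lemma}

\begin{proof}
Let $(t_e)_{e\in\cS}$ be the weights of the edges leaving a vertex, and let $\xi$ be an independent exponential variable of rate $A$. By the memoryless property, the variables $\xi+t_e$ are independent exponentials of rates $Ap_e$. This observation is in \cite{RSS}, and is the zero temperature form of the stationarity used in \cite{BHL}.

Each vertex has one incoming edge for each $e\in\cS$. So, if $(\xi_y)_{y\in\L_{-s}}$ are independent exponentials of rate $A$, then so are the variables
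\[
\Xi_s(z)=\min_{y\in\L_{-s}}\bigl(\xi_y+T(y,z)\bigr),\qquad z\in\L_0 .
\]
As $T_s\leq\Xi_s$, the limit $T_\infty(z)$ is finite.

Fix $w>0$ and let $B_s=\{y\in\L_{-s}:T(y,z)\leq w\}$. Suppose that $1\leq|B_s|\leq k$. With conditional probability at least $c(k,w)>0$, every vertex with an edge into $B_s$ has the following two properties. All its jumps have weight above $w$, and its free edge avoids $B_s$ whenever some outgoing edge does. Then $B_{s+1}\subset\bigcap_e(B_s-e)$, which has fewer points than $B_s$. So $B_{s+k}$ is empty with conditional probability at least $c(k,w)^k$.

By the conditional Borel-Cantelli lemma, $|B_s|\to\infty$ almost surely on the event that $B_s$ is never empty. This event holds when $w>T_\infty(z)$. Taking rational $w$ proves the second claim. That claim implies $\Xi_s(z)-T_s(z)\to0$ in probability, and the first claim follows.
\end{proof}

\subsection{Steering a path to a target}

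\begin{lemma}\label{lem:steer}
For all $\eps,K>0$ there are $\eta\in(0,1/2)$ and $r_*<\infty$ such that the following holds for large $n$. Let $x\in\L_{n-\lfloor\eta n\rfloor}$ and $x'\in\R^d$ satisfy $|x-x'|\leq K\eta r_n$. With probability at least $1-\eps$, some $y\in\L_n$ has $|y-x'|\leq r_*$ and $T(x,y)\leq\eps$.
\end{lemma}

\begin{proof}
\textbf{Step 1: one move.} Let $s$ be a large integer and $u$ a unit vector. Define candidates as in Section \ref{sec:children}, for a block of $s$ steps and jumps of weight at most $w=c_0/Q_s$, where $c_0$ is small. Follow the free path, unless there is exactly one successful candidate and its branch ends further in the direction $u$. In that case follow the branch. This path has weight at most $w$. We claim that
\begin{equation}\label{eq:move}
\E[u\cdot\Delta]\geq c\sqrt s,\qquad\E|\Delta|^2\leq Cs .
\end{equation}

Put $D_j=S_j-S'_j$. Stopping the martingale $|D_j|^2-2dj$ at the first return of $D$ to $0$ gives
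\[
\E\bigl[|D_j|^2\,;\,\cN_j\bigr]=2d\sum_{i<j}q_i\leq Csq_j\qquad(j\leq s).
\]
Summing over candidates, $\E|\Delta|^2\leq2ds+CwsQ_s\leq Cs$.

Now let $s/2\leq j\leq s$. Apply the Berry-Esseen theorem to the last half of the steps. For small $c_1$ and large $s$,
\[
\P\bigl(|u\cdot D_j|\leq c_1\sqrt s\,;\,\cN_j\bigr)\leq Cq_{\lfloor j/2\rfloor}\bigl(c_1+s^{-1/2}\bigr)\leq q_j/2 .
\]
By symmetry, $\P(u\cdot D_j>c_1\sqrt s\,;\,\cN_j)\geq q_j/4$. So the expected number of successful candidates that end ahead by $c_1\sqrt s$ is at least $cc_0$. As in \eqref{eq:pairs}, the expected number of pairs of successful candidates is at most $Cc_0^2$. For small $c_0$, we therefore gain $c_1\sqrt s$ over the free path with probability bounded below. We never lose against the free path, which has mean zero. This proves \eqref{eq:move}.

\smallskip
\noindent\textbf{Step 2: one stage.} Make $k$ successive moves, each with $u$ pointing toward $x'$. If the current distance to $x'$ is $R>0$, the next distance is at most $R-u\cdot\Delta+|\Delta|^2/(2R)$. By \eqref{eq:move}, the distance has drift at most $-c_2\sqrt s$ when $R\geq C\sqrt s$, and at most $C\sqrt s$ otherwise.

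By Doob's inequality, the martingale part of the distance stays below $\frac14k^{0.55}\sqrt s$ in absolute value, with probability at least $1-Ck^{-0.1}$. On this event, consider the last time at which $R<C\sqrt s$, if there is one. For large $k$ we find that
\[
\text{initial distance}\leq c_2k\sqrt s\quad\Longrightarrow\quad\text{final distance}\leq k^{0.55}\sqrt s .
\]
The stage has weight at most $Ck/Q_s$.

\smallskip
\noindent\textbf{Step 3: a sequence of stages.} Stage $j$ uses $s=2^{9j}$ and $k=2^j$. It lasts $2^{10j}$ steps, has weight at most $C2^{-3.5j}$, and fails with probability at most $C2^{-0.1j}$. It reduces the distance from $c_22^{5.5j}$ to $2^{5.05j}$, which is within the range of stage $j-1$ when $j$ is large.

Let $j_1$ be the largest integer with $2^{10j_1}\leq\eta n/4$. We end the path with the stages $j_1,j_1-1,\dots,j_0$. The constant $j_0$ is chosen so that their total weight and total failure probability are below $\eps/2$. Put $r_*=2^{5.05j_0}$.

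At least $\eta n/2$ steps remain at the beginning. We fill them with one stage that has $s=\lfloor c_K(n/r_n)^2\rfloor$, preceded by fewer than $s$ free steps. These free steps move the path by $o(r_n)$ in probability. For small $c_K$, the range $c_2k\sqrt s$ of this stage is at least $2K\eta r_n$. Since $s\geq c\sqrt n$, it ends at distance $O(n^{0.525})$, which is within the range $c(\eta n)^{0.55}$ of stage $j_1$. Its failure probability tends to $0$. In each dimension, the definition of $r_n$ gives $sQ_s\asymp n$, with constants depending on $K$. So the weight of this stage is at most $C_K\eta$, which is below $\eps/2$ for small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inside}}

Passing to a subsequence, we may assume that $x_n/r_n$ converges. Fix $z\in\L$ and $\eps>0$. Let $T^n_s(z)$ be the least passage time from level $n-s$ to $x_n+z$. As a field indexed by $z$, it has the same law as $T_s$.

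For fixed $s$, every path to $x_n+z$ crosses level $n-s$ within a bounded distance of $x_n$. By \eqref{eq:lln}, with probability tending to $1$,
\begin{equation}\label{eq:insidelower}
T(0,x_n+z)\geq\varrho^\nu-\eps+T^n_s(z).
\end{equation}

For the opposite bound, apply Lemma \ref{lem:steer} with $K=\varrho+1$. Let $n'=n-O(1)$ and $x'=x_n+O(1)$ be deterministic, and put $n''=n'-\lfloor\eta n'\rfloor$. If $\varrho>0$, the two limits in \eqref{eq:lln} show that, with high probability, $\cD_{\varrho^\nu}(n'')$ has a point within $o(r_n)$ of $(r_{n''}/r_n)x_n$. This point is within $K\eta r_{n'}$ of $x'$. If $\varrho=0$, the free path from the origin provides such a point. Lemma \ref{lem:steer} now shows that, for large $n$,
\begin{equation}\label{eq:near}
\P\bigl(\text{some }y\in\cD_{\varrho^\nu+\eps}(n')\text{ has }|y-x'|\leq r_*\bigr)\geq1-2\eps .
\end{equation}

By the local limit theorem there are $k$ and $c_*>0$, depending on $r_*$, with the following property. If a vertex lies $k$ levels below $y$ and within distance $r_*$ of it, then its free path visits $y$ with probability at least $c_*$. Let
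\[
B=\{y\in\L_{n-s}:T(y,x_n+z)\leq T^n_s(z)+\eps\}.
\]
Call $y\in\L_{n-s}$ \emph{served} if $\cD_{\varrho^\nu+\eps}(n-s-k)$ has a point within distance $r_*$ of $y$. The set $B$, the set of served vertices, and the free edges of the $k$ intermediate steps are independent.

For fixed $s$, the set $B$ lies within a bounded distance of $x_n$. By \eqref{eq:near} and Markov's inequality, for large $n$, at least half of $B$ is served with probability at least $1-4\eps$. In that case we can select $c|B|$ served vertices of $B$, with $c$ depending on $k$ and $r_*$, which are so far apart that the free paths serving them are independent during the intermediate steps. One of these paths visits its target, except with probability at most $(1-c_*)^{c|B|}$. By Lemma \ref{lem:line}, $|B|\to\infty$ in probability as $s\to\infty$, and the law of $|B|$ does not depend on $n$. So, for large $s$ and then large $n$, with probability at least $1-5\eps$,
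\[
T(0,x_n+z)\leq\varrho^\nu+2\eps+T^n_s(z).
\]
Together with \eqref{eq:insidelower}, this shows that $T(0,x_n+z)-\varrho^\nu-T^n_s(z)\to0$ in probability, as $n\to\infty$ and then $s\to\infty$. This holds for each $z$, so the theorem follows from Lemma \ref{lem:line}. \qed

\end{document}
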